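\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\title[Integral points and period maps]{Integral points and period maps: a short proof of persistence over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javanpeykar and Litt proved that, on a variety with a quasi-finite period map, finiteness and non-density of integral points pass from number fields to all finitely generated domains of characteristic zero. We give a short proof which treats both properties at once. Hodge theory enters only through the curvature of period domains. The other tools are H\"ormander's $L^2$-estimate, a dimension count going back to Siegel, and specialization at a general point of a curve.
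\end{abstract}

\maketitle

\section{Introduction}

In this note we prove the following theorem of Javanpeykar--Litt \cite[Theorem~1.1]{JL19} by classical methods.

\begin{theorem}[Main Result]\label{thm:main}
Put $k=\Qbar$, and let $\cX$ be a scheme of finite type over a finitely generated ring $A\subset k$. Suppose that $\cX_k$ is quasi-projective and admits a quasi-finite complex-analytic period map. Then the two conditions below are equivalent.
\begin{enumerate}
\item The set $\cX(A')$ is finite (resp.~not Zariski-dense in $\cX(k)$) whenever $A'$ is a finitely generated ring with $A\subset A'\subset k$.
\item The set $\cX(B)$ is finite (resp.~not Zariski-dense in $\cX(\overline{\Frac B})$) whenever $B$ is a finitely generated integral domain with $A\subset B$.
\end{enumerate}
\end{theorem}

The hypothesis on the period map means that, for some embedding $k\to\CC$, there is a horizontal, locally liftable holomorphic map $\cX_\CC^{\an}\to\Gamma\backslash D$ with finite fibres; see Section~\ref{section:hodge}. (In \cite[Definition~1.5]{JL19} one only embeds a field of definition into $\CC$, but such an embedding extends to $k$.)

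The original proof rests on two properties of $\cX_k$. The first is \emph{geometric hyperbolicity}, the finiteness of the set of pointed maps from a pointed curve. It is deduced from Deligne's finiteness theorem for monodromy \cite{Del87} and the rigidity theorem of Deligne--Griffiths--Schmid \cite{Sch73}. The second is \emph{weak boundedness} in the sense of Kov\'acs--Lieblich \cite{KL10}, a bound on the degrees of maps from a curve. It is deduced from Peters's Arakelov inequalities \cite{Pet00} and the ampleness theorem of Bakker--Brunebarbe--Tsimerman \cite{BBT23}. We use none of these four results. We show that the first property can be omitted (Theorem~\ref{thm:criterion}), and we prove the second directly (Theorem~\ref{thm:bounded}).

\subsection{Specialization results}
Our criterion for persistence involves no Hodge theory.

\begin{theorem}[Boundedness suffices]\label{thm:criterion}
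Let $\cX$ be a scheme of finite type over a finitely generated ring $A\subset k=\Qbar$, with $\cX_k$ locally closed in $\PP^M_k$, and fix an embedding $k\to\CC$. Suppose that, for every curve $C$ over $\CC$, the morphisms $C\to\cX_\CC$ have bounded degree. Then conditions (1) and (2) of Theorem~\ref{thm:main} are equivalent.
\end{theorem}

As in \cite[\S3]{JL19}, we regard $B$-points as maps from a curve, take their closure in a Hom-scheme, and lower the transcendence degree by evaluating at a point of the curve. In \emph{loc.~cit.}\ this point is fixed in advance, and geometric hyperbolicity controls the fibres of the evaluation map. We choose the point \emph{after} taking the closure, and then a general point works. For finiteness it was already known that less than geometric hyperbolicity is needed; see the criterion of mild boundedness in \cite[Theorem~1.6]{Jav21} and its use in \cite[\S5]{JSZ20}. Theorem~\ref{thm:criterion} removes this hypothesis for non-density as well.

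\subsection{Boundedness results}
The hypothesis of Theorem~\ref{thm:criterion} is supplied by the following estimate.

\begin{theorem}[Degree bound]\label{thm:bounded}
Let $X\subset\PP^M_\CC$ be a locally closed subvariety which has a period map with finite fibres. There is a constant $\kappa$ such that $\deg f\le\kappa\,(3-\chi(C))$ for every curve $C$ over $\CC$ and every morphism $f\colon C\to X$.
\end{theorem}

Bounds of this kind are known; see \cite[Theorem~4.2]{JL19}, \cite{Den20} and \cite{Bru20}. Those proofs use the asymptotic theory of variations of Hodge structure. Brunebarbe--Cadorel \cite{BC17} showed that curvature alone can replace this theory in related questions. The argument closest to ours is that of Cadorel--Deng \cite{CD21}, who extend a negatively curved form as a current on a normal crossings compactification and show that its class is big and nef. That route depends on Boucksom's bigness criterion \cite{Bou02} and on Demailly's regularization of currents.

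We work instead on an affine open subset with \'etale coordinates $z$. There we construct one section of a power of the Griffiths line bundle whose norm decays like $1/|z|$. Along a curve $f$, this section has at least $\deg f$ zeros at infinity, while the Schwarz lemma bounds its total number of zeros.

The ingredients of this construction are old. H\"ormander's estimate was used with logarithmic weights by Bombieri \cite{Bom70}, for sections of moderate growth by Cornalba--Griffiths \cite{CG75}, and for period maps by Sommese \cite{Som78}. The dimension count and the algebraic dependence it yields are due to Siegel \cite{Sie55}; for their combination with $L^2$-methods on non-compact manifolds, see for instance \cite{MZ89}. The first step of Proposition~\ref{prop:decay} is a variant of Kodaira's lemma.

Finally, the Lang--Vojta conjecture predicts that the finiteness in condition (1) always holds. A proof of Vojta's conjecture has just been announced \cite{OAI26}. We have not examined it and do not use it.

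\begin{con}
Varieties may be singular or reducible. A \emph{curve} is a smooth connected variety $C$ of dimension one over an algebraically closed field. We write $\overline C$ for its smooth projective model and, over $\CC$, we write $\chi(C)$ for its topological Euler characteristic. The \emph{degree} of $f\colon C\to\PP^M$ is $\deg\overline f^*\mathcal O(1)$, where $\overline f$ is the extension of $f$ to $\overline C$. Density refers to the Zariski topology; for sets of rational points, it is unaffected by extending an algebraically closed ground field. We put $dd^c=\frac{i}{2\pi}\partial\overline\partial$.
\end{con}

\section{Bounded sets of maps and persistence}

If $\Sigma$ is a set of morphisms $C\to X$ and $c$ is a point of $C$, we write $\Sigma(c)=\{f(c):f\in\Sigma\}$.

\begin{lemma}[Specializing at a general point]\label{lem:specialize}
Let $F$ be an algebraically closed field, let $X\subset\PP^M_F$ be locally closed, and let $\Sigma$ be a set of morphisms of bounded degree from a curve $C$ over $F$ to $X$. The following hold for all but finitely many $c\in C(F)$.
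\begin{enumerate}
\item If $\Sigma$ is infinite, then $\Sigma(c)$ is infinite.
\item If the union of the graphs of the $f\in\Sigma$ is dense in $C\times X$, then $\Sigma(c)$ is dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline X$ be the closure of $X$. The morphisms $\overline C\to\overline X$ of degree at most a given bound form a scheme of finite type over $F$ \cite[\S4.c]{Gro61}. Let $H$ be the closure of $\Sigma$ in this scheme, and let $\ev_c\colon H\to\overline X$ be evaluation at $c$. Then $\Sigma(c)$ is dense in $\ev_c(H)$.

If $\Sigma$ is infinite, some irreducible component of $H$ contains two distinct morphisms $f$ and $g$. For all but finitely many $c$ we have $f(c)\ne g(c)$. The image of this component under $\ev_c$ then has positive dimension, which proves (1).

In case (2), the image of the morphism $C\times H\to C\times\overline X$, $(c,f)\mapsto(c,f(c))$, is constructible and dense. It therefore contains a dense open subset $O$. For all but finitely many $c$, the set $O$ meets every irreducible component of $\{c\}\times\overline X$. For such $c$, the set $\ev_c(H)$ is dense in $\overline X$.
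\end{proof}

The next lemma is needed only because $\cX$ is not assumed to be separated.

\begin{lemma}\label{lem:separated}
Let $\cX$ be a quasi-compact scheme and let $B$ be a noetherian domain. Then $\cX(B)\to\cX(\Frac B)$ has finite fibres.
\end{lemma}

\begin{proof}
Cover $\cX$ by finitely many affine opens $V_i$, and let $f$ range over one fibre. As $V_i$ is separated, the maps $f\colon f^{-1}(V_i)\to V_i$ glue to a single morphism $\sigma_i\colon\bigcup_f f^{-1}(V_i)\to V_i$. Partition $\Spec B$ into finitely many connected locally closed strata so that every $\sigma_i^{-1}(V_j)$ is a union of strata. Inside the open set $f^{-1}(V_i)$, the sets $f^{-1}(V_j)$ and $\sigma_i^{-1}(V_j)$ agree. Hence membership in $f^{-1}(V_j)$ is locally constant, and so constant, on each stratum. This leaves finitely many possibilities for the sets $f^{-1}(V_j)$. They determine $f$, because $f=\sigma_j$ on $f^{-1}(V_j)$.
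\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Condition (1) is a special case of (2). Suppose that (2) fails for some $B$. We view $k$ as a subfield of $\CC$ and extend the inclusion $A\subset\CC$ to an embedding of $\overline{\Frac B}$. The image of $\cX(B)$ in $\cX(\CC)$ is then infinite by Lemma~\ref{lem:separated} (resp.~dense). Among all finitely generated rings $A\subset B\subset\CC$ with this property, choose one of least transcendence degree $d$ over $\QQ$. It suffices to show that $d=0$, for then $B\subset k$ and (1) fails.

Suppose that $d>0$. Let $t_1,\dots,t_d$ be a transcendence basis of $\Frac B$, and let $F$ be the algebraic closure of $\QQ(t_1,\dots,t_{d-1})$ in $\CC$. The finitely generated $F$-algebra $F[B]\subset\CC$ has dimension one. Inverting one element, we obtain a ring $R\subset\CC$ such that $C=\Spec R$ is a curve over $F$.

Each element of $\cX(B)$ induces an $F$-morphism $C\to\cX_F$. The set $\Sigma$ of these morphisms has bounded degree, by our hypothesis applied to $C_\CC$. The inclusion $R\subset\CC$ is a point $\eta\in C(\CC)$ lying over the generic point of $C$, and $\Sigma(\eta)$ is the image of $\cX(B)$ in $\cX(\CC)$. In the finiteness case, it follows that $\Sigma$ is infinite. In the density case, the graphs of the $f\in\Sigma$ have dense union, because the morphism $\cX_\CC\to C\times_F\cX_F$ given by $\eta$ is dominant.

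By Lemma~\ref{lem:specialize}, there is a $c\in C(F)$ such that $\Sigma(c)$ is infinite (resp.~dense). Let $B'$ be the image of $B$ under $c\colon R\to F$. This is a finitely generated ring containing $A$, of transcendence degree less than $d$, and $\Sigma(c)$ lies in the image of $\cX(B')$. This contradicts the choice of $B$.
\end{proof}

\begin{remark}
The degree bound cannot be dropped from Lemma~\ref{lem:specialize}. Enumerate $\Qbar$ as $a_1,a_2,\dots$, and let $\Sigma$ consist of the polynomials $(t-a_1)\cdots(t-a_j)$ with $j\ge1$. Their graphs have dense union in $\mathbb A^2$, but $\Sigma(c)$ is finite for every $c\in\Qbar$.
\end{remark}

\section{Hodge theory}\label{section:hodge}

We use the setting of \cite[\S3]{Sch73} and \cite[\S4]{JL19}. Thus $D$ is a period domain, $G$ is the group preserving the polarization, and $\Gamma$ is an arithmetic subgroup of $G$. A holomorphic map from a complex manifold to $\Gamma\backslash D$ is a \emph{period map} if it lifts locally to holomorphic maps to $D$ which are horizontal, that is, satisfy Griffiths transversality. For a possibly singular complex variety $X$, a period map is a locally liftable holomorphic map $p\colon X^{\an}\to\Gamma\backslash D$ which becomes horizontal on a desingularization $\widetilde X\to X$.

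\begin{lemma}\label{lem:horizontal}
If $p$ is a period map on $X$ and $f\colon S\to X$ is a morphism from a smooth connected variety, then $p\circ f$ is a period map.
\end{lemma}

\begin{proof}
Local liftability is clear. By generic smoothness, some non-empty locally closed subvariety $S'\subset S\times_X\widetilde X$ is smooth over $S$. The map from $S'$ to $\Gamma\backslash D$ factors through $\widetilde X$, so it is horizontal. Hence $p\circ f$ is horizontal on the image of $S'$, which is dense and open in $S$. By continuity it is horizontal everywhere.
\end{proof}

The following local curvature computation is our only input from Hodge theory. It is \cite[Proposition~7.15]{Gri70} together with \cite[Theorem~9.1]{GS69}; see \cite[Theorem~1.9]{BB20} for this formulation.

\begin{theorem}[Griffiths, Griffiths--Schmid]\label{thm:GS}
Give the $G(\mathbb R)$-equivariant line bundle $\Lambda=\bigotimes_i\det F^i$ on $D$ its Hodge metric, where $F^\bullet$ is the Hodge filtration. The Chern form of $\Lambda$ is positive on non-zero horizontal vectors. The metric which this form induces on a horizontally immersed disc has curvature bounded above by a negative constant depending only on $D$.
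\end{theorem}

The stabilizers in $\Gamma$ of points of $D$ are finite. Their orders are bounded, since $\Gamma$ has a torsion-free subgroup of finite index. They therefore act trivially on the fibres of some positive power of $\Lambda$, and this power descends to a metrized line bundle $\cL$ on $\Gamma\backslash D$. If $g$ is a period map on a manifold, then $g^*\cL$ has a smooth metric. Its Chern form $\omega_g$ is semipositive, and it is positive definite wherever the local lifts of $g$ are immersive.

By Theorem~\ref{thm:GS} and the Ahlfors--Schwarz lemma \cite{Ahl38}, there is a constant $c_0>0$ such that every period map $g$ on the unit disc satisfies
\begin{equation}\label{eq:schwarz}
\omega_g\le c_0\,\frac{dd^c|t|^2}{(1-|t|^2)^2}.
\end{equation}
It follows that every period map $g$ on a curve $C$ satisfies
\begin{equation}\label{eq:area}
\int_C\omega_g\le c_0\,(3-\chi(C)).
\end{equation}
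Indeed, the complement of three points in $C$ is uniformized by the disc. By Gauss--Bonnet, its area for the right-hand side of \eqref{eq:schwarz} is $c_0(3-\chi(C))/2$.

\section{Sections of polynomial growth}\label{section:growth}

In this section $X\subset\PP^M_\CC$ is a locally closed subvariety, $p$ is a period map on $X$ with finite fibres, and $Y\subset X$ is an integral closed subvariety of dimension $n\ge1$.

Let $\overline Y$ be the closure of $Y$ in $\PP^M$, and choose a finite linear projection $\pi\colon\overline Y\to\PP^n$. Choose a polynomial $P$ on $\CC^n\subset\PP^n$, of degree $\delta\ge1$, such that $U=\pi^{-1}(\CC^n\setminus\{P=0\})$ lies in $Y$ and $\pi$ is \'etale on $U$. Then $U$ is smooth, affine and connected, and $\pi$ restricts to a finite covering
\[
z=(z_1,\dots,z_n)\colon U\longrightarrow\CC^n\setminus\{P=0\}.
\]
Put $\rho=(1+|z|^2)^{1/2}$ and $\theta=dd^c\log\rho^2$. The form $\theta$ is the pull-back of the Fubini--Study form, so it is a K\"ahler form on $U$.

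By Lemma~\ref{lem:horizontal}, $p|_U$ is a period map. We write $\cL$ again for the pull-back of $\cL$ to $U$, and $\omega$ for its Chern form. The local lifts of $p|_U$ have finite fibres, so they are immersive somewhere. Thus $\omega$ is positive definite at some point.

For integers $m\ge1$ and $b$, define
\[
W(m,b)=\bigl\{s\in H^0(U^{\an},\cL^{\otimes m})\;:\;|s|\,\rho^{-b}\text{ is bounded on }U\bigr\}.
\]
Our aim is to find a non-zero element of some $W(m,-1)$. The first lemma explains why.

\begin{lemma}[Counting zeros]\label{lem:zeros}
Let $s\in W(m,b)$, and let $f\colon C\to Y$ be a morphism from a curve such that $f^*s$ is non-zero at some point of $C'=f^{-1}(U)$. The number of zeros of $f^*s$ on $C'$, counted with multiplicity, is at most
\[
c_0\,m\,(3-\chi(C))+b\deg f.
\]
\end{lemma}

\begin{proof}
The form $f^*\theta$ extends smoothly to $\overline C$ and has integral $\deg f$. The semipositive form $f^*\omega$ has integral at most $c_0(3-\chi(C))$, by \eqref{eq:area} applied to $p\circ f$. We regard $\mu=mf^*\omega+bf^*\theta$ as a signed measure on $\overline C$ with no mass outside $C'$.

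The function $v=\log(|s|^2\rho^{-2b})\circ f$ is bounded above on $C'$. By the Poincar\'e--Lelong formula, on $C'$ the current $dd^cv+\mu$ is the divisor of zeros of $f^*s$. Near a point of $\overline C\setminus C'$, write $\mu=dd^c\psi$, where $\psi$ is the sum of a subharmonic function and a smooth function. On a small punctured disc, $v+\psi$ is subharmonic and bounded above, so it extends subharmonically over the puncture. Therefore $v$ is integrable and $dd^cv+\mu$ is a positive measure on all of $\overline C$. By Stokes's theorem its total mass is $\mu(\overline C)$, and this bounds the number of zeros.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
There is a constant $c_1$ such that $\dim W(m,b)\le c_1(m+b)^n$ for all $m\ge1$ and $b\ge0$.
\end{lemma}

\begin{proof}
Fix $u\in U$. For a line $\ell\subset\CC^n$ through $z(u)$, let $C_\ell$ be the connected component of $z^{-1}(\ell)$ containing $u$. It is a covering, of degree at most $\deg\pi$, of the complement of at most $\delta$ points in $\ell$. So the degree of $C_\ell\to Y$ and the number $3-\chi(C_\ell)$ are bounded independently of $\ell$.

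A non-zero $s\in W(m,b)$ has non-zero restriction to some $C_\ell$. By Lemma~\ref{lem:zeros}, it vanishes at $u$ to order at most $c(m+b)$, for an integer $c$ independent of $s$, $m$ and $b$. Hence $W(m,b)$ injects into the space of jets of order $c(m+b)$ at $u$.
\end{proof}

For the lower bound we use H\"ormander's estimate \cite{Hor65} in the following form; see \cite[Corollary~5.3]{Dem12}.

\begin{theorem}[H\"ormander]\label{thm:hormander}
Let $S$ be a Stein manifold of dimension $n$ with a K\"ahler form $\theta$. Let $E$ be a holomorphic line bundle on $S$ with a singular Hermitian metric whose Chern current is at least $\theta$. Then every square-integrable $\overline\partial$-closed $E$-valued $(n,1)$-form is $\overline\partial$ of a square-integrable $E$-valued $(n,0)$-form.
\end{theorem}

The essential point of the next lemma is that $N$ does not depend on $m$.

\begin{lemma}[Lower bound]\label{lem:lower}
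Put $N=n\delta+n+1$. There is a constant $c_2>0$ such that, for all $m\ge1$, we have $\dim W(m,N)\ge c_2m^n$, and the sections in $W(m,N)$ have no common zero on $U$.
\end{lemma}

\begin{proof}
Let $u\in U$. Let $\beta$ be a smooth cut-off function, equal to $1$ near $u$ and compactly supported in a small ball around $u$ on which $z$ is injective. Choose $\epsilon\ge0$ such that
\[
\omega+\epsilon\,dd^c\bigl(\beta\log|z-z(u)|^2\bigr)\ge0 .
\]
We can always take $\epsilon=0$. We can take $\epsilon>0$ if $\omega$ is positive definite at $u$ and the ball is small enough. Both assertions therefore follow if we show that $W(m,N)$ realizes every jet of order $\lfloor\epsilon m\rfloor$ at $u$.

\emph{Step 1: a square-integrable section with a given jet.} Let $\tau$ be a holomorphic section of $\cL^{\otimes m}$ on the ball, and put
\[
\varphi=(n+\epsilon m\beta)\log|z-z(u)|^2+\log\rho^2 .
\]
The metric $|\cdot|^2e^{-\varphi}$ on $\cL^{\otimes m}$ has Chern current $m\omega+dd^c\varphi\ge\theta$. The form $\overline\partial(\beta\tau)$ has compact support, on which $\varphi$ is smooth. Trivialize the canonical bundle of $U$ by $dz_1\wedge\dots\wedge dz_n$. Theorem~\ref{thm:hormander} then gives a section $v$ of $\cL^{\otimes m}$ with
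\[
\overline\partial v=\overline\partial(\beta\tau),\qquad\int_U|v|^2e^{-\varphi}\,d\lambda<\infty,
\]
where $\lambda$ is Lebesgue measure in the coordinates $z$. Near $u$ the section $v$ is holomorphic and $|v|^2|z-z(u)|^{-2n-2\epsilon m}$ is integrable, so $v$ vanishes at $u$ to order greater than $\epsilon m$. Thus $s=\beta\tau-v$ is holomorphic on $U$ and has the same jet of order $\lfloor\epsilon m\rfloor$ as $\tau$. Since $e^\varphi=O(\rho^{2n+2})$, we also have
\begin{equation}\label{eq:L2}
\int_U|s|^2\rho^{-2n-2}\,d\lambda<\infty .
\end{equation}

\emph{Step 2: a pointwise bound.} For $w\in U$, put $r=\alpha\,|P(z(w))|\,\rho(w)^{-\delta}$. Both $P$ and its gradient are $O(\rho^\delta)$. So we can fix $\alpha>0$, independent of $w$, such that $r\le1/2$ and $P$ has no zero within distance $2r$ of $z(w)$. The ball of radius $2r$ around $z(w)$ then lifts to a ball around $w$ in $U$. Let $\Omega$ be the concentric ball of radius $r$.

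Applying \eqref{eq:schwarz} to linear discs of radius $r$ centred at the points of $\Omega$, we get $\omega\le c_0r^{-2}dd^c|z|^2$ on $\Omega$. It follows that $\log|s|^2+c_0m|z-z(w)|^2/r^2$ is plurisubharmonic on $\Omega$, and so is its exponential. We have $\rho\le2\rho(w)$ on $\Omega$, so the mean value inequality and \eqref{eq:L2} give
\[
|s(w)|^2\le\frac{e^{c_0m}}{\lambda(\Omega)}\int_\Omega|s|^2\,d\lambda=O\bigl(r^{-2n}\rho(w)^{2n+2}\bigr)=O\bigl(|P(z(w))|^{-2n}\rho(w)^{2N}\bigr),
\]
with constants independent of $w$. Hence $P(z)^ns\in W(m,N)$. As $P(z(u))\ne0$, multiplication by $P(z)^n$ is a bijection on jets at $u$, so every jet is realized.
\end{proof}

The two bounds have the same order in $m$. The rest is linear algebra.

\begin{proposition}[A decaying section]\label{prop:decay}
There are an integer $m\ge1$, a section $s\in W(m,-1)$ and a non-zero polynomial $Q$ on $\CC^n$ such that $Q(z)$ vanishes at every zero of $s$.
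\end{proposition}

\begin{proof}
\emph{Step 1: the section.} Put $q=nN+1$, and choose an integer $e>c_1/c_2$. For $1\le i\le n$, consider the linear map
\[
W(h,N)^{\oplus(e+1)}\longrightarrow W(h,N+eq),\qquad(s_0,\dots,s_e)\longmapsto\sum_{j=0}^e s_j\,z_i^{jq}.
\]
Choose $h$ so large that $(e+1)c_2h^n>c_1(h+N+eq)^n$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the kernel contains a non-zero vector. Let $\sigma_i=s_\nu$ be its last non-zero entry. Where $|z_i|\ge1$ we have $\sigma_i=-\sum_{j<\nu}s_jz_i^{-(\nu-j)q}$. Since also $\sigma_i\in W(h,N)$, we obtain
\[
|\sigma_i|=O\bigl(\rho^N\max(1,|z_i|)^{-q}\bigr)\quad\text{on all of }U.
\]
Put $m=nh$ and $s=\sigma_1\cdots\sigma_n$. Then $s\ne0$, as $U$ is connected. Since $\prod_i\max(1,|z_i|)\ge\rho/\sqrt{n+1}$, we have $|s|=O(\rho^{nN-q})=O(\rho^{-1})$.

\emph{Step 2: its zeros.} Let $t\in W(m,N)$ and let $l\ge1$. The sections $z^Is^jt^{l-j}$, where $z^I$ is a monomial of degree at most $l$ and $0\le j\le l$, lie in $W(lm,l(N+1))$. There are more than $l^{n+1}/n!$ pairs $(I,j)$, while this space has dimension $O(l^n)$ by Lemma~\ref{lem:upper}. So for large $l$ there is a relation
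\[
\sum_{j=0}^lQ_j(z)\,s^jt^{l-j}=0
\]
with polynomials $Q_j$ that are not all zero. Take the least $j$ with $Q_j\ne0$ and divide by $s^j$. We find that $Q_j(z)$ vanishes wherever $s=0$ and $t\ne0$.

Now let $t$ run through a basis of the finite-dimensional space $W(m,N)$, and let $Q$ be the product of the polynomials so obtained. The basis has no common zero by Lemma~\ref{lem:lower}, so $Q(z)$ vanishes at every zero of $s$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bounded}}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We show, by induction on $\dim Y$, that for every closed subset $Y\subset X$ there is a constant which works for all morphisms $f\colon C\to Y$. This is clear when $Y$ is finite. Every such $f$ lands in an irreducible component, so we may assume that $Y$ is integral and of positive dimension.

Take $U$, $m$, $s$ and $Q$ as in Section~\ref{section:growth}. Let $Y'\subsetneq Y$ be the complement of the dense open subset of $U$ on which $Q(z)\ne0$. Morphisms with image in $Y'$ are covered by the induction hypothesis. For any other $f$, the section $f^*s$ is not identically zero on $f^{-1}(U)$. Its number of zeros is non-negative, so Lemma~\ref{lem:zeros} with $b=-1$ gives
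\[
\deg f\le c_0\,m\,(3-\chi(C)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an immersion $\cX_k\subset\PP^M_k$ and an embedding $k\to\CC$ for which $\cX_\CC$ has a period map with finite fibres. By Theorem~\ref{thm:bounded}, the morphisms from a fixed curve to $\cX_\CC$ have bounded degree. Theorem~\ref{thm:criterion} now gives the equivalence of (1) and (2).
\end{proof}

\begin{thebibliography}{BBT23}

\bibitem[Ahl38]{Ahl38} L.~Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938).

\bibitem[BB20]{BB20} D.~Brotbek and Y.~Brunebarbe, \emph{Arakelov--Nevanlinna inequalities for variations of Hodge structures and applications}, arXiv:2007.12957.

\bibitem[BBT23]{BBT23} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman, \emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. \textbf{232} (2023).

\bibitem[BC17]{BC17} Y.~Brunebarbe and B.~Cadorel, \emph{Hyperbolicity of varieties supporting a variation of Hodge structure}, arXiv:1707.01327.

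\bibitem[Bom70]{Bom70} E.~Bombieri, \emph{Algebraic values of meromorphic maps}, Invent. Math. \textbf{10} (1970).

\bibitem[Bou02]{Bou02} S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002).

\bibitem[Bru20]{Bru20} Y.~Brunebarbe, \emph{Increasing hyperbolicity of varieties supporting a variation of Hodge structures with level structures}, arXiv:2007.12965.

\bibitem[CD21]{CD21} B.~Cadorel and Y.~Deng, \emph{Picard hyperbolicity of manifolds admitting nilpotent harmonic bundles}, arXiv:2107.07550.

\bibitem[CG75]{CG75} M.~Cornalba and P.~Griffiths, \emph{Analytic cycles and vector bundles on non-compact algebraic varieties}, Invent. Math. \textbf{28} (1975).

\bibitem[Del87]{Del87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987.

\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.

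\bibitem[Den20]{Den20} Y.~Deng, \emph{Big Picard theorems and algebraic hyperbolicity for varieties admitting a variation of Hodge structures}, arXiv:2001.04426.

\bibitem[Gri70]{Gri70} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[Gro61]{Gro61} A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, expos\'e 221, 1961.

\bibitem[GS69]{GS69} P.~Griffiths and W.~Schmid, \emph{Locally homogeneous complex manifolds}, Acta Math. \textbf{123} (1969).

\bibitem[H\"or65]{Hor65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\overline\partial$ operator}, Acta Math. \textbf{113} (1965).

\bibitem[Jav21]{Jav21} A.~Javanpeykar, \emph{Arithmetic hyperbolicity: automorphisms and persistence}, Math. Ann. \textbf{381} (2021).

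\bibitem[JL19]{JL19} A.~Javanpeykar and D.~Litt, \emph{Integral points on algebraic subvarieties of period domains: from number fields to finitely generated fields}, arXiv:1907.13536.

\bibitem[JSZ20]{JSZ20} A.~Javanpeykar, R.~Sun and K.~Zuo, \emph{The Shafarevich conjecture revisited: finiteness of pointed families of polarized varieties}, arXiv:2005.05933.

\bibitem[KL10]{KL10} S.~Kov\'acs and M.~Lieblich, \emph{Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture}, Ann. of Math. \textbf{172} (2010).

\bibitem[MZ89]{MZ89} N.~Mok and J.-Q.~Zhong, \emph{Compactifying complete K\"ahler--Einstein manifolds of finite topological type and bounded curvature}, Ann. of Math. \textbf{129} (1989).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

\bibitem[Pet00]{Pet00} C.~Peters, \emph{Arakelov-type inequalities for Hodge bundles}, arXiv:math/0007102.

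\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[Sie55]{Sie55} C.~L.~Siegel, \emph{Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen (1955).

\bibitem[Som78]{Som78} A.~Sommese, \emph{On the rationality of the period mapping}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978).

\end{thebibliography}

\end{document}
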